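\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\card}{\operatorname{card}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cu}{\mathcal C^{1,+}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{On smooth mappings from $\ell_\infty(\Gamma)$ and $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Perneck\'a extended Rosenthal's theorem on operators from $\ell_\infty(\Gamma)$ to uniformly differentiable mappings, assuming GCH and the regularity of $\Gamma$. We remove both assumptions and obtain the optimal constant. If $\Gamma$ is infinite, $F\colon B_{\ell_\infty(\Gamma)}\to X$ is uniformly differentiable and $\inf_\gamma\|F(e_\gamma)-F(0)\|=c>\eps>0$, then some derivative $dF(x)$ is bounded below by $c-\eps$ on $\ell_\infty(\Gamma')$, where $\card\Gamma'=\card\Gamma$. We also settle the question whether a non-compact uniformly differentiable mapping $B_{c_0}\to Y$ forces $Y$ to contain $c_0$. The answer is negative, even if all derivatives are bounded. For mappings of Gevrey order $s$ it is positive exactly when $s\le2$.
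\end{abstract}

\maketitle

\section{Introduction}

Operators on $c_0$ and on $\ell_\infty(\Gamma)$ are either small or preserve large subspaces. Pe\l czy\'nski proved that a non-compact operator on $c_0$ is an isomorphism on a copy of $c_0$ (see \cite[Theorem 4.51]{F}). Rosenthal \cite{R} proved that a non-weakly compact operator on $\ell_\infty(\Gamma)$ is an isomorphism on a copy of $\ell_\infty$. He also showed that if $\Gamma$ is infinite and $\inf_\gamma\|Te_\gamma\|>0$, then $T$ is an isomorphism on some $\ell_\infty(\Gamma')$ with $\card\Gamma'=\card\Gamma$. H\'ajek and Perneck\'a found a nonlinear version of the last result.

\begin{theorem}[{\cite[Theorem 6]{HP}}]\label{old}
Assume GCH. Let $\Gamma$ be an infinite regular cardinal and let $F\colon B_{\ell_\infty(\Gamma)}\to X$ be uniformly differentiable, with $\inf_\gamma\|F(e_\gamma)-F(0)\|>0$. Then some $dF(x)$ is an isomorphism on $\ell_\infty(\Gamma')$ for a set $\Gamma'\subset\Gamma$ with $\card\Gamma'=\card\Gamma$.
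\end{theorem}

For singular $\Gamma$ they obtain, again under GCH, copies of $\ell_\infty(\Lambda)$ for $\Lambda<\Gamma$. They also deduce a finite-dimensional version by ultraproducts, with no explicit estimates.

In Theorem \ref{main} we prove Theorem \ref{old} in ZFC for every infinite set, with the optimal lower bound for the derivative. Theorem \ref{dich} dispenses with the unit vectors: some $dF(x)$ preserves a copy of $\ell_\infty$ if and only if $F$ sends some weakly Cauchy sequence to a divergent one. This is a nonlinear form of Rosenthal's other theorem. Related results in \cite{DH}, \cite{CHL} and \cite[Chapter 6]{HJ} use derivatives of the bidual extension of $F$, whereas our point $x$ lies in the original ball. Theorem \ref{finite} is a finite-dimensional version in which a fixed proportion of the coordinates is retained.

For $c_0$, Deville and H\'ajek \cite{DH} showed that a non-compact uniformly differentiable mapping $B_{c_0}\to Y$ forces $Y^*$ to contain a complemented copy of $\ell_1$. Hence $Y^{**}$ contains $\ell_\infty$. Whether $Y$ must contain $c_0$ is recorded as an open question in \cite{HP}. We show in Theorem \ref{example} that it need not. Together with Theorem \ref{positive}, this locates the smoothness that is required: the implication holds for mappings of Gevrey order $s$ if and only if $s\le2$. In the Lipschitz category, a space without $c_0$ that contains a bi-Lipschitz copy of $c_0$ was recently constructed in \cite{O}. We do not use that construction.

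The idea of moving in small steps along decreasing sets of coordinates goes back to Wells \cite{W}, and was developed by H\'ajek \cite{H} and by Deville and Matheron \cite{DM}. We choose these sets by Rosenthal's lemma, and this replaces the transfinite construction in \cite{HP}.

All Banach spaces are real. The closed unit ball of $E$ is $B_E$, and $P_n$ is the projection onto the first $n$ coordinates. We write $\Cu(B_E;X)$ for the continuous mappings $B_E\to X$ whose Fr\'echet derivative is uniformly continuous in the open ball. Such a mapping $F$ is Lipschitz, and $dF$ extends continuously to $B_E$. If $\omega$ is a modulus of continuity of $dF$, then
\begin{equation}\label{taylor}
\|F(x+h)-F(x)-dF(x)[h]\|\le\omega(\|h\|)\|h\|\qquad(x,\,x+h\in B_E).
\end{equation}
We call $F$ \emph{compact} if $F(B_E)$ is relatively compact. It has \emph{Gevrey order} $s$ if it is $C^\infty$ in the open ball and, for some $C,A>0$,
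\[
\|d^kF(x)\|\le CA^k(k!)^s\qquad(k\ge0,\ \|x\|<1).
\]
Here the norm is that of $k$-linear mappings. Elements of $\ell_\infty(\Gamma)^*$ are regarded as finitely additive measures on $\Gamma$, and $|\mu|$ is the variation of $\mu$.

\section{Auxiliary results}

The infinite case of the first lemma is due to Rosenthal \cite{R}. We recall Kupka's proof \cite{K}, to make it plain that no assumption on the cardinal is involved. The finite case is also well known.

\begin{lemma}\label{ros}
Let $0<\eta\le K$, and let $\mu_\gamma$, $\gamma\in A$, be non-negative finitely additive measures on the subsets of $A$, with $\mu_\gamma(A)\le K$. Then there is $A'\subset A$ such that
\[
\mu_\gamma(A'\setminus\{\gamma\})\le\eta\qquad(\gamma\in A'),
\]
where $\card A'=\card A$ if $A$ is infinite, and $\card A'\ge\frac{\eta}{4K}\card A$ if $A$ is finite.
\end{lemma}

\begin{proof}
Suppose that $A$ is infinite and the assertion fails. Split $A$ into $\card A$ sets $A_i$, each of cardinality $\card A$. Each $A_i$ contains a point $\gamma_i$ with $\mu_{\gamma_i}(A_i\setminus\{\gamma_i\})>\eta$. The set $\tilde A$ of these points has cardinality $\card A$, and
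\[
\mu_\gamma(\tilde A\setminus\{\gamma\})<\mu_\gamma(A\setminus\{\gamma\})-\eta\qquad(\gamma\in\tilde A).
\]
Repeating this more than $K/\eta$ times gives a contradiction.

If $A$ is finite, put its points into a random set $S$ independently, with probability $\eta/(2K)$. Given that $\gamma\in S$, Markov's inequality shows that $\mu_\gamma(S\setminus\{\gamma\})\le\eta$ with probability at least $1/2$. So the expected number of such points $\gamma\in S$ is at least $\frac\eta{4K}\card A$.
\end{proof}

The next lemma replaces a weakly Cauchy sequence by perturbations of a single point.

\begin{lemma}\label{red}
Let $E$ be $\ell_\infty(\Gamma)$ or $c_0$, and let $F\in\Cu(B_E;X)$. Suppose that $(y_n)\subset B_E$ is weakly Cauchy and $(F(y_n))$ does not converge. Then there are $z,u_1,u_2,\ldots\in E$ and $r<1$ such that
\[
\inf_n\|F(z+u_n)-F(z)\|>0,\qquad \sum_n|u_n|\le2,\qquad \Big|z+\sum_na_nu_n\Big|\le r
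\]
for all $a\in[0,1]^\N$. The sums and the last two inequalities are understood coordinatewise.
\end{lemma}

\begin{proof}
For $E=c_0$ we put $\Gamma=\N$ and regard $E^*=\ell_1$ as a subspace of $\ell_\infty^*$. Let $F$ be $L$-Lipschitz and let $\omega$ be a modulus of $dF$. After multiplying the sequence by a number close to $1$, we may assume that $\|y_n\|\le r<1$. Choose subsequences $(y_n^0)$, $(y_n^1)$ of $(y_n)$, a number $c>0$ and functionals $\phi_n\in B_{X^*}$ such that $f_n=\phi_n\circ F$ satisfies $f_n(y^1_n)-f_n(y_n^0)\ge c$. Put $\eta=c/12$.

\smallskip
\emph{Claim. Let $M\subset\N$ be infinite and let $\mu_n\ge0$, $n\in M$, be measures of mass at most $2L$. Then there are $p\in rB_E$, an infinite set $M'\subset M$ and pairwise disjoint sets $D_n\subset\Gamma$, $n\in M'$, such that}
\[
\mu_n\big(|y_n^i-p|\chi_{\Gamma\setminus D_n}\big)\le\eta\qquad(n\in M',\ i=0,1).
\]

Put $\tau=\eta/(2L+2)$. Let $\lambda$ be a weak$^*$ cluster point of $(\mu_n)$, regarded as a Radon measure on $\beta\Gamma$. The sequence $(y_n)$ converges pointwise on $\beta\Gamma$. By Egorov's theorem it converges uniformly on a Borel set $Z$ with $\lambda(\beta\Gamma\setminus Z)<\tau$. So we can choose $p$ among the $y_n$ in such a way that $|y_n^i-p|<\tau$ on $Z$ for $i=0,1$ and all $n\ge n_0$. For these $n$, the closure in $\beta\Gamma$ of
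\[
V_n=\{\gamma\in\Gamma:\max_i|y_n^i(\gamma)-p(\gamma)|>\tau\}
\]
misses $Z$. Hence every finite union of these sets has $\lambda$-measure less than $\tau$. We can therefore choose $n_0<n_1<n_2<\cdots$, with $n_j\in M$ for $j\ge1$, so that
\[
\mu_{n_j}(W_j)<\tau,\qquad\text{where }W_j=\bigcup_{1\le l<j}V_{n_l}.
\]
Put $M'=\{n_j:j\ge1\}$ and $D_{n_j}=V_{n_j}\setminus W_j$. Outside $D_{n_j}$ we have $|y^i_{n_j}-p|\le\tau+2\chi_{W_j}$, and the claim follows.

\smallskip
Fix $m$ with $\omega(2/m)\le\eta$. Start with $M_0=\N$ and $z^i_{n,0}=y_n^i$. For $k=1,\dots,m$, apply the claim to
\[
\mu_n=|df_n(z^0_{n,k-1})|+|df_n(z^1_{n,k-1})|,\qquad n\in M_{k-1}.
\]
This gives $p_k$, $M_k$ and sets $D_{n,k}$. For $n\in M_k$ define
\begin{align*}
z^i_{n,k}&=z^i_{n,k-1}+\frac1m(p_k-y_n^i)\chi_{\Gamma\setminus D_{n,k}}\\
&=\frac{m-k}m\,y_n^i+\frac1m\sum_{l\le k}\big(p_l+(y_n^i-p_l)\chi_{D_{n,l}}\big).
\end{align*}
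The second expression shows that $z^i_{n,k}\in rB_E$. By \eqref{taylor}, each step changes the value of $f_n$ by at most $3\eta/m$. Thus $f_n(z^1_{n,m})-f_n(z^0_{n,m})\ge c/2$ for $n\in M_m$.

Put $z=\frac1m\sum_kp_k$. For each $n\in M_m$ there is $i(n)$ with $\|F(z^{i(n)}_{n,m})-F(z)\|\ge c/4$. Take
\[
u_n=z^{i(n)}_{n,m}-z=\frac1m\sum_{k=1}^m(y_n^{i(n)}-p_k)\chi_{D_{n,k}}.
\]
For fixed $k$ the sets $D_{n,k}$ are disjoint. This gives $\sum|u_n|\le2$. It also shows that each coordinate of $z+\sum a_nu_n$ is a convex combination of numbers in $[-r,r]$.
\end{proof}

The two remaining lemmas concern Gevrey classes. The first uses almost analytic extensions and the argument behind Marchaud's inequality, both of which are classical.

\begin{lemma}\label{two}
There are absolute constants $a,K>0$ with the following property. If $n\in\N$ and $f\in C^\infty(\ell_\infty^n)$ satisfies
\begin{equation}\label{g2}
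\|d^kf(x)\|\le a^k(k!)^2\qquad(k\ge0,\ x\in\ell_\infty^n),
\end{equation}
then $\sum_{j=1}^n|f(e_j)-f(0)|\le K$.
\end{lemma}

\begin{proof}
We take $a=9^{-37}$. The constants $K_i$ below are absolute.

\emph{Step 1.} Let $g$ be a function on $\ell_\infty^N$, $N\ge3$, satisfying \eqref{g2}. For a three-element set $S\subset\{1,\dots,N\}$ put $\Delta_Sg=\sum_{B\subset S}(-1)^{3-\card B}g(\chi_B)$. We show that
\begin{equation}\label{third}
\Big|\binom N3^{-1}\sum_S\Delta_Sg\Big|\le K_1N^{-5/4}.
\end{equation}

Let $q=\lceil\frac1{12}\log_9N\rceil$ and $R=\{z\in\mathbb C:|\operatorname{Re}z|\le2,\ |\operatorname{Im}z|\le1/q\}$. Define
\[
\tilde g(x+iy)=\sum_{k=0}^q\frac{i^k}{k!}d^kg(x)[y,\dots,y].
\]
Since $k!\le q^k$ for $k\le q$, we have $|\tilde g|\le2$ on $R^N$. In the Laplacian with respect to the $j$th complex variable, all terms but two cancel:
\[
(\partial_{x_j}^2+\partial_{y_j}^2)\tilde g=\sum_{k=q-1}^q\frac{i^k}{k!}d^{k+2}g(x)[y,\dots,y,e_j,e_j].
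\]
On $R^N$ the modulus of this expression is at most
\[
\rho:=2(q+2)^4a^{q+1}\le K_2N^{-3}.
\]

Let $\nu_0,\nu_1$ be the harmonic measures on $\partial R$ at the points $0,1$. If $w\in C^2(R)$ has Laplacian bounded by $\rho$, then $|w(t)-\int w\,d\nu_t|\le\rho$ for $t=0,1$. This follows from the maximum principle, by comparison with $\frac\rho2(q^{-2}-(\operatorname{Im}z)^2)$. Applying it to one variable at a time, we get
\[
\Big|g(\chi_B)-\int\tilde g\,d\bigotimes_{j=1}^N\nu_{\chi_B(j)}\Big|\le N\rho .
\]

Harnack's inequality, used $2q$ times with steps $1/(2q)$ in discs of radius $1/q$, gives $\nu_1\le9^q\nu_0$. So $\psi=d\nu_1/d\nu_0-1$ satisfies $|\psi|\le9^q$ and $\int\psi\,d\nu_0=0$. Moreover,
\[
\Big|\Delta_Sg-\int\tilde g(z)\prod_{j\in S}\psi(z_j)\,d\nu_0^{\otimes N}(z)\Big|\le8N\rho .
\]
The products belonging to distinct sets $S$ are orthogonal in $L_2(\nu_0^{\otimes N})$. Hence the left side of \eqref{third} is at most $2\cdot9^{3q}\binom N3^{-1/2}+8N\rho$. As $9^{3q}\le9^3N^{1/4}$, this proves \eqref{third}.

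\emph{Step 2.} Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1]$. For $I\subset[0,1]$ let $v_I\in\ell_\infty^n$ be the indicator of $\{j:\xi_j\in I\}$. Then $u(t)=\E f(v_{[0,t]})$ is a polynomial on $[0,1]$, with
\[
|u|\le1,\qquad u'(0)=\sum_j(f(e_j)-f(0)).
\]
Write $\Delta_\tau u(t)=u(t+\tau)-u(t)$. Let $\tau\le1/8$ be a power of $1/2$, let $N=1/(2\tau)$ and let $0\le t\le1/2$. Choose disjoint intervals $I_1,\dots,I_N\subset(t,1]$ of length $\tau$. The random function
\[
g(\alpha)=f\Big(v_{[0,t]}+\sum_{l=1}^N\alpha_lv_{I_l}\Big)
\]
satisfies \eqref{g2}, because the $v_{I_l}$ have disjoint supports. Also $\E\Delta_Sg=\Delta_\tau^3u(t)$ for every $S$. So \eqref{third} gives $|\Delta_\tau^3u(t)|\le K_3\tau^{5/4}$.

Now use the identities
\begin{gather*}
\Delta_{2\tau}^2u(0)-4\Delta_\tau^2u(0)=\Delta_\tau^3u(\tau)+3\Delta_\tau^3u(0),\\
\frac{\Delta_{2\tau}u(0)}{2\tau}-\frac{\Delta_\tau u(0)}\tau=\frac{\Delta_\tau^2u(0)}{2\tau}.
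\end{gather*}
By the first, $b(\tau)=\tau^{-5/4}|\Delta^2_\tau u(0)|$ satisfies $b(\tau)\le2^{-3/4}b(2\tau)+K_3$. Hence $b(\tau)\le K_4$ for $\tau=\frac14,\frac18,\dots$. Summing the second identity over these $\tau$ gives $|u'(0)|\le K_5$.

Finally, apply this bound to the restrictions of $f$ to the coordinates where $f(e_j)-f(0)$ is positive and to those where it is negative.
\end{proof}

Above order $2$ the situation is different. Fix $s>2$, choose $1<\beta<s-1$, and put $\kappa=1/(\beta-1)$. Define
\[
\varphi(t)=\tfrac12\exp\big(-(t-\tfrac12)^{-\kappa}\big)\quad\text{for }t>\tfrac12,\qquad\varphi(t)=0\quad\text{for }t\le\tfrac12.
\]
For a real polynomial $H$ in finitely many of the variables $\zeta_1,\zeta_2,\dots$, put
\[
\widehat H(x)=H(\varphi(x_1),\varphi(x_2),\dots),\qquad
|H|_s=\sup_{k\ge0}\ \sup_{x\in c_0}\frac{\|d^k\widehat H(x)\|}{(k!)^s}.
\]

\begin{lemma}\label{above}
Let $H$ be a polynomial in $N$ variables. Suppose that $|H(\zeta)|\le M$ whenever $\zeta\in\mathbb C^N$ and, for some $p\in[0,\frac12]^N$,
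\begin{equation}\label{poly}
|\zeta_j-p_j|\le\tfrac12\big(p_j+\tfrac1N\big)\qquad\text{for all }j.
\end{equation}
Then $|H|_s\le CM\sqrt N$, where $C$ depends only on $s$ and $\beta$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. We first show that, for a constant $C_0=C_0(\beta)$ and $\Lambda=C_0(k+\log N)^\beta$,
\begin{equation}\label{phi}
\frac{|\varphi^{(l)}(t)|}{l!}\le\Big(\varphi(t)+\frac1N\Big)\Lambda^l\qquad(t\in\R,\ 1\le l\le k).
\end{equation}
We may assume that $\tau=t-\frac12>0$. Put $v=1+\tau^{-\kappa}$, so that $\varphi(t)=\frac12e^{1-v}$ and $v^{-\beta}\le\min(1,\tau^{\kappa+1})\le\tau$. If $c=c(\beta)>0$ is small, the complex disc $|w-\tau|\le cv^{-\beta}$ lies in $\{\operatorname{Re}w\ge\tau/2\}$, and $|w^{-\kappa}-\tau^{-\kappa}|\le1$ on it. Cauchy's inequality gives
\[
|\varphi^{(l)}(t)|/l!\le e\,c^{-l}\varphi(t)v^{\beta l}.
\]
Let $V=1+\beta k+\log N$. If $v\le V$, then $\varphi(t)v^{\beta l}\le\varphi(t)V^{\beta l}$. If $v>V$, then $\varphi(t)v^{\beta l}\le V^{\beta l}/N$, because $e^{-v}v^{\beta l}$ decreases for $v\ge\beta l$. This proves \eqref{phi}.

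Fix $x\in c_0$. In $\widehat H(x+w)$ replace each $\varphi(x_j+w_j)$ by its Taylor polynomial of degree $k$ in $w_j$. The result is a polynomial $W(w)$ with $d^kW(0)=d^k\widehat H(x)$. For complex $|w_j|\le1/(3\Lambda)$, the values of the Taylor polynomials satisfy \eqref{poly} with $p_j=\varphi(x_j)$, by \eqref{phi}. So $|W|\le M$ on this polydisc.

For unit vectors $h_1,\dots,h_k$, the number $d^kW(0)[h_1,\dots,h_k]$ is the coefficient of $\lambda_1\cdots\lambda_k$ in $W(\sum\lambda_ih_i)$. Cauchy's inequality therefore yields
\[
\|d^k\widehat H(x)\|\le M(3k\Lambda)^k.
\]
Apply $y^k\le k!\,e^y$ with $y=k$ and with $y=(k+\log N)/(2\beta)$. This gives $(3k\Lambda)^k\le C_1^k(k!)^{1+\beta}\sqrt N$, with $C_1=C_1(\beta)$. Since $1+\beta<s$, and the case $k=0$ is trivial, the lemma follows.
\end{proof}

\section{Main results}

We begin with Rosenthal's theorem for an arbitrary index set.

\begin{theorem}\label{main}
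Let $\Gamma$ be an infinite set, let $X$ be a Banach space, and let $F\in\Cu(B_{\ell_\infty(\Gamma)};X)$ satisfy
\[
c=\inf_{\gamma\in\Gamma}\|F(e_\gamma)-F(0)\|>0.
\]
Then for every $0<\eps<c$ there are $x\in\ell_\infty(\Gamma)$ with $\|x\|<1$ and $\Gamma'\subset\Gamma$ with $\card\Gamma'=\card\Gamma$ such that
\[
\|dF(x)[h]\|\ge(c-\eps)\|h\|\qquad(h\in\ell_\infty(\Gamma')).
\]
In particular, $\ell_\infty(\Gamma)$ embeds isomorphically into $X$.
\end{theorem}

\begin{proof}
Let $\omega$ be a modulus of $dF$. Put $\eta=\eps/4$ and choose $m$ with $\omega(1/m)\le\eta$. Choose $\phi_\gamma\in B_{X^*}$ so that $f_\gamma=\phi_\gamma\circ F$ satisfies $f_\gamma(e_\gamma)-f_\gamma(0)\ge c$.

We construct sets $\Gamma=A_0\supset A_1\supset\dots\supset A_m$, all of cardinality $\card\Gamma$. Once $A_0,\dots,A_k$ are chosen, put
\[
x_k=\frac1m\sum_{l=1}^k\chi_{A_l},\qquad x_k^\gamma=x_k+\Big(1-\frac km\Big)e_\gamma\quad(\gamma\in A_k).
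\]
Thus $x_k^\gamma\in B_{\ell_\infty(\Gamma)}$ is obtained from $x_k$ by raising the coordinate $\gamma$ to $1$. For $k<m$, Lemma \ref{ros} gives $A_{k+1}\subset A_k$ such that
\begin{equation}\label{off}
\big(|df_\gamma(x_k)|+|df_\gamma(x_k^\gamma)|\big)(A_{k+1}\setminus\{\gamma\})\le\eta\qquad(\gamma\in A_{k+1}).
\end{equation}

Fix $\gamma\in A_m$ and put $D_k=f_\gamma(x_k^\gamma)-f_\gamma(x_k)$. Then $D_0\ge c$ and $D_m=0$. Since
\[
x^\gamma_{k+1}-x^\gamma_k=\frac1m\chi_{A_{k+1}\setminus\{\gamma\}},\qquad
x_{k+1}-x_k=\frac1me_\gamma+\frac1m\chi_{A_{k+1}\setminus\{\gamma\}},
\]
it follows from \eqref{taylor} and \eqref{off} that
\[
D_k-D_{k+1}\le\frac1m\big(df_\gamma(x_k)[e_\gamma]+3\eta\big).
\]
Summing over $k$, we find $k(\gamma)<m$ with $df_\gamma(x_{k(\gamma)})[e_\gamma]\ge c-3\eta$.

The function $k(\cdot)$ takes a constant value $k$ on a set $\Gamma'\subset A_m$ of cardinality $\card\Gamma$. Put $x=x_k$, so that $\|x\|=k/m<1$. For $h\in\ell_\infty(\Gamma')$ and $\gamma\in\Gamma'$, another use of \eqref{off} gives
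\[
\|dF(x)[h]\|\ge|df_\gamma(x)[h]|\ge(c-3\eta)|h(\gamma)|-\eta\|h\|.
\]
Take the supremum over $\gamma\in\Gamma'$.
\end{proof}

The mapping $F(x)=cx$ shows that the constant $c$ cannot be increased.

It is pointed out in \cite{HP} that a quadratic polynomial maps $\ell_\infty$ onto $\ell_1$. So a range that fails to be weakly compact does not by itself produce a copy of $\ell_\infty$. The condition that does is the following.

\begin{theorem}\label{dich}
For $F\in\Cu(B_{\ell_\infty(\Gamma)};X)$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $F$ maps weakly Cauchy sequences to norm convergent sequences.
\item[(ii)] For some $x$ with $\|x\|<1$, the operator $dF(x)$ is an isomorphism on a subspace isomorphic to $\ell_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) holds, there is a normalized weakly null sequence $(h_n)$ with $\inf\|dF(x)[h_n]\|>0$. By \eqref{taylor}, $\inf_n\|F(x+th_n)-F(x)\|>0$ for small $t>0$. So (i) fails.

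Conversely, suppose that (i) fails, and take $z$ and $(u_n)$ from Lemma \ref{red}. The coordinatewise sum $Ub=\sum b_nu_n$ defines a bounded operator $U\colon\ell_\infty\to\ell_\infty(\Gamma)$. Put
\[
G(b)=F\big(z+U(b^2)\big),\qquad b\in B_{\ell_\infty},
\]
where products of sequences are taken coordinatewise. Then $G\in\Cu(B_{\ell_\infty};X)$ and $\inf\|G(e_n)-G(0)\|>0$. By Theorem \ref{main}, some $dG(b)$ is an isomorphism on $\ell_\infty(M)$ for an infinite set $M\subset\N$. We have $dG(b)=dF(x)\circ V$, where $x=z+U(b^2)$ lies in the open ball and $Vh=2U(bh)$. Hence $V(\ell_\infty(M))$ is a copy of $\ell_\infty$ on which $dF(x)$ is an isomorphism.
\end{proof}

In finite dimensions it is more efficient to choose the decreasing sets at random.

\begin{theorem}\label{finite}
Let $F\in\Cu(B_{\ell_\infty^n};X)$ be $L$-Lipschitz, and let $\omega$ be a modulus of $dF$. Suppose that $\|F(e_j)-F(0)\|\ge c>\eps>0$ for all $j$, and let $m\in\N$ satisfy $\omega(1/m)\le\eps/4$. Then there are $x$ with $\|x\|<1$ and $J\subset\{1,\dots,n\}$ such that
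\[
\card J\ge2^{-m}\Big(\frac\eps{8L}\Big)^2n,\qquad\|dF(x)[h]\|\ge(c-\eps)\|h\|\quad(h\in\ell_\infty(J)).
\]
\end{theorem}

\begin{proof}
Define $\eta$ and $f_j$ as in the proof of Theorem \ref{main}. Each coordinate of a random vector $x_k$, $0\le k\le m$, performs an independent walk starting at $0$. The walk takes steps $\pm1/m$ with equal probabilities and stops after its first negative step. Let $\Omega_j$ be the event that all $m$ steps of coordinate $j$ are positive. It has probability $2^{-m}$.

Condition on $\Omega_j$, and write $\E_j$, $\mathbb P_j$ for the conditional expectation and probability. Put $x_k^j=x_k+(1-k/m)e_j$ and $D_k=f_j(x_k^j)-f_j(x_k)$. In every coordinate other than $j$, the next step has mean zero given the past. So \eqref{taylor} gives
\[
\E_j(D_k-D_{k+1})\le\frac1m\big(\E_j\,df_j(x_k)[e_j]+2\eta\big).
\]
Since $D_0\ge c$, $D_m=0$ and $\|df_j\|\le L$, it follows that
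\[
\frac1m\sum_{k<m}\mathbb P_j\big(df_j(x_k)[e_j]\ge c-3\eta\big)\ge\frac\eta L.
\]
Multiply by $2^{-m}$ and sum over $j$. We find $k<m$ and a value $x$ of $x_k$ for which $df_j(x)[e_j]\ge c-3\eta$ holds for at least $2^{-m}\eta n/L$ indices $j$. Apply Lemma \ref{ros} to the measures $|df_j(x)|$ on this set of indices, with $K=L$. The proof now ends like that of Theorem \ref{main}.
\end{proof}

\begin{remark}
For $L=1$, $\omega(t)=t$ and $\eps=c/2$, the proportion is $\exp(-O(1/c))$. This order is optimal. Let $n\ge2$ and $\lambda=2\log n$, and consider $f(x)=\lambda^{-2}\log\sum_{j\le n}e^{\lambda x_j}$. Then $\|df\|\le1$, $\|d^2f\|\le1$ and $f(e_j)-f(0)\ge c:=1/(4\log n)$. Since $f$ is real valued, $\card J\le1=e^{-1/(4c)}n$.
\end{remark}

We turn to the question about $c_0$.

\begin{theorem}\label{example}
For every $s>2$ there are a separable Banach space $Y$ containing no isomorphic copy of $c_0$ and a $C^\infty$ mapping $F\colon c_0\to Y$ such that
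\[
\sup_{x\in c_0}\|d^kF(x)\|\le2(k!)^s\quad(k\ge0),\qquad\inf_{i\ne j}\|F(e_i)-F(e_j)\|>0.
\]
In particular, $F$ is uniformly differentiable and non-compact on $B_{c_0}$.
\end{theorem}

\begin{proof}
We use the notation introduced before Lemma \ref{above}.

\emph{The space.} Let $\mathcal P$ be the linear span of the monomials $\zeta_B=\prod_{j\in B}\zeta_j$, where $B\subset\N$ is finite. By Lemma \ref{above}, $|H|_s<\infty$ for all $H\in\mathcal P$. Let $Y_0$ be the vector space with basis $(\delta_B)$, and let $\langle H,\delta_B\rangle$ be the coefficient of $\zeta_B$ in $H$. Evaluating $\widehat H$ at the points $\chi_{B'}$, $B'\subset B$, and using inclusion and exclusion, we get
\begin{equation}\label{coef}
|\langle H,\delta_B\rangle|\le(2/\varphi(1))^{\card B}|H|_s.
\end{equation}
For $y\in Y_0$ and $r\in\N$ put
\[
\|y\|_r=\sup\{|\langle H,y\rangle|:H\in\mathcal P\text{ involves at most $r$ variables},\ |H|_s\le1\},
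\]
and let
\[
\|y\|=\sum_{i=1}^\infty i^{-2}\|y\|_{2^i}.
\]
This is finite by \eqref{coef}. It is a norm, because the monomials separate the points of $Y_0$. Let $Y$ be the completion of $Y_0$.

Let $Q_n$ be the coordinate projection onto the span of $\{\delta_B:B\subset\{1,\dots,n\}\}$. Setting $\zeta_j=0$ for $j>n$ replaces $\widehat H$ by $\widehat H\circ P_n$, so it does not increase $|H|_s$. Hence the $Q_n$ are finite rank contractions, and they converge strongly to the identity of $Y$.

\emph{The mapping.} Define
\[
F(x)=\sum_B\Big(\prod_{j\in B}\varphi(x_j)\Big)\delta_B,\qquad x\in c_0.
\]
The sum is locally finite, because $\varphi$ vanishes on $(-\infty,\frac12]$. Thus $F$ is $C^\infty$. We have $\langle H,F(x)\rangle=\widehat H(x)$, and consequently $\|d^kF(x)\|\le(k!)^s\sum i^{-2}\le2(k!)^s$. Testing against $H=\zeta_j$ gives $\|F(e_i)-F(e_j)\|\ge\varphi(1)/|\zeta_1|_s$ for $i\ne j$.

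\emph{There is no copy of $c_0$.} Suppose that $Y$ contains $c_0$. The usual gliding hump argument gives integers $n_0<n_1<\cdots$, normalized vectors $y_l\in(Q_{n_l}-Q_{n_{l-1}})Y$ and a constant $K$ such that
\begin{equation}\label{signs}
\Big\|\sum_{l=1}^n\sigma_ly_l\Big\|\le K\qquad(n\in\N,\ \sigma\in\{-1,1\}^n).
\end{equation}
Suppose first that $\|y_l\|_{2^i}\to0$ for every $i$. After passing to a subsequence, there are disjoint finite sets $I_l$ with $\sum_{i\in I_l}i^{-2}\|y_l\|_{2^i}\ge\frac34$. Then $\|\sum_{l\le n}y_l\|\ge n/2$, contrary to \eqref{signs}. So we may assume that, for some $r\ge2$ and $\eta>0$,
\[
\|y_l\|_r>\eta\qquad\text{for all }l.
\]

Choose $H_l\in\mathcal P$ in at most $r$ variables, with $|H_l|_s\le1$ and $\langle H_l,y_l\rangle>\eta$. Let $G_l$ be the part of $H_l$ made up of the monomials $\zeta_B$ with $B\neq\emptyset$ and $n_{l-1}<\max B\le n_l$. Then $\langle G_l,y_l\rangle>\eta$. Let $T_l$ be the set of those $j\in(n_{l-1},n_l]$ for which $\zeta_j$ occurs in $G_l$. Every monomial of $G_l$ contains a variable indexed by $T_l$. So, by \eqref{coef},
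\begin{equation}\label{Gl}
|G_l(\zeta)|\le M_r\sum_{j\in T_l}|\zeta_j|\quad\text{if all }|\zeta_j|\le1,\qquad\text{where }M_r=(4/\varphi(1))^r.
\end{equation}

Fix $n$. For $\sigma\in\{-1,1\}^n$ define
\[
H^\sigma=\sum_{l=1}^n\sigma_lG_l\Pi_l,\qquad\Pi_l=\prod_{j\in T_{l+1}\cup\dots\cup T_n}(1-\zeta_j).
\]
The variables of $G_l$ have indices at most $n_l$, and those of $\Pi_l$ have larger indices. Hence $H^\sigma\in\mathcal P$ and $\langle G_l\Pi_l,y_l\rangle=\langle G_l,y_l\rangle$. Averaging over the signs, we obtain
\begin{equation}\label{lower}
\E_\sigma\Big\langle H^\sigma,\sum_{l=1}^n\sigma_ly_l\Big\rangle=\sum_{l=1}^n\langle G_l,y_l\rangle>n\eta.
\end{equation}

We now estimate $|H^\sigma|_s$, regarding $H^\sigma$ as a polynomial in $N=nr$ variables. Let $\zeta$ and $p$ satisfy \eqref{poly}. Then
\[
|\zeta_j|\le\tfrac32p_j+\tfrac1{2N}\le1,\qquad|1-\zeta_j|\le\exp\big(-\tfrac12p_j+\tfrac1{2N}\big).
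\]
Put $q_l=\sum_{j\in T_l}p_j\le r/2$ and $t_l=q_{l+1}+\dots+q_n$. By \eqref{Gl},
\[
|H^\sigma(\zeta)|\le e^{1/2}M_r\sum_{l=1}^n\Big(\frac32q_l+\frac1{2n}\Big)e^{-t_l/2}.
\]
The intervals $[t_l,t_l+q_l]$ do not overlap, so
\[
\sum_lq_le^{-t_l/2}\le e^{r/4}\int_0^\infty e^{-t/2}\,dt=2e^{r/4}.
\]
Thus $|H^\sigma(\zeta)|$ is bounded by a constant independent of $n$ and $\sigma$. Lemma \ref{above} gives $|H^\sigma|_s\le C_r\sqrt n$, with $C_r$ independent of $n$ and $\sigma$.

Let $i=\lceil\log_2(nr)\rceil$. By \eqref{lower} and \eqref{signs},
\[
n\eta\le C_r\sqrt n\,\max_\sigma\Big\|\sum_{l=1}^n\sigma_ly_l\Big\|_{2^i}\le C_rK\sqrt n\,\lceil\log_2(nr)\rceil^2.
\]
This is false for large $n$.
\end{proof}

The last theorem shows that no such example exists for $s\le2$. We use the following theorem of Bessaga and Pe\l czy\'nski \cite{BP}: if $Y$ does not contain $c_0$ and $\sum|\phi(y_n)|<\infty$ for every $\phi\in Y^*$, then $\sum y_n$ converges.

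\begin{theorem}\label{positive}
If $F\colon B_{c_0}\to Y$ is a non-compact mapping of Gevrey order $s\le2$, then $Y$ contains an isomorphic copy of $c_0$.
\end{theorem}

\begin{proof}
Suppose that $Y$ does not contain $c_0$. We may assume that $Y$ is separable and that $\|d^kF\|\le CA^k(k!)^2$. Since $F$ is Lipschitz, it is non-compact on $rB_{c_0}$ for some $r<1$.

Compose $F$ with $x\mapsto(r\sin x_j)_j$, whose derivatives all have norm at most $1$. A set of $k$ elements has at most $\frac{k!}{l!}\binom{k-1}{l-1}$ partitions into $l$ blocks. By Fa\`a di Bruno's formula, the $k$th derivative of the composition is therefore bounded by $C(1+A)^k(k!)^2$ on all of $c_0$. After rescaling the variable and the values, we may assume that $F\colon c_0\to Y$ is non-compact on some bounded set and satisfies
\begin{equation}\label{small}
\|d^kF(x)\|\le(a/2)^k(k!)^2\qquad(k\ge0,\ x\in c_0),
\end{equation}
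where $a$ is the constant of Lemma \ref{two}.

\emph{Step 1. Every $G\colon c_0\to Y$ satisfying \eqref{small} maps weakly Cauchy sequences in $B_{c_0}$ to convergent sequences.} Otherwise, take $z$ and $(u_n)$ from Lemma \ref{red}, applied to $G$. For $\phi\in B_{Y^*}$, the function $\alpha\mapsto\phi\big(G(z+\sum_{n\le N}\alpha_nu_n)\big)$ satisfies \eqref{g2}, because $\sum|u_n|\le2$. Lemma \ref{two} gives
\[
\sum_n\big|\phi\big(G(z+u_n)-G(z)\big)\big|\le K.
\]
So $G(z+u_n)\to G(z)$ by the Bessaga--Pe\l czy\'nski theorem, contrary to the choice of $(u_n)$.

\emph{Step 2. Extension to $\ell_\infty$.} Every $f\in\Cu(B_{c_0};\R)$ maps weakly Cauchy sequences to convergent ones. This is due to H\'ajek \cite{H}. It also follows from Lemma \ref{red} and Theorem \ref{finite}, applied to $\alpha\mapsto f(z+\sum_{n\le N}\alpha_n^2u_n)$ with $N$ large. By rescaling, the same is true on every ball. Hence we can define the bidual extension, as in \cite{DH}, by
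\[
\widetilde F(z)=w^*\text{-}\lim_nF(P_nz)\in Y^{**},\qquad z\in\ell_\infty.
\]

The limit is unchanged if $(P_nz)$ is replaced by any bounded sequence in $c_0$ that converges to $z$ coordinatewise, since the two sequences can be interlaced. Now let $z_n\to z$ boundedly and coordinatewise in $\ell_\infty$, and let $\phi\in Y^*$. Choose $N_n\ge n$ with $|\phi(F(P_{N_n}z_n))-\widetilde F(z_n)(\phi)|<1/n$. Since $P_{N_n}z_n\to z$ coordinatewise, we conclude that
\begin{equation}\label{wstar}
\widetilde F(z_n)\to\widetilde F(z)\quad\text{in the weak$^*$ topology.}
\end{equation}

Moreover, $\widetilde F$ is $C^\infty$ and satisfies \eqref{small} on $\ell_\infty$. Indeed, let $T_k(z)[h_1,\dots,h_k]$ be the weak$^*$ limit of $d^kF(P_nz)[P_nh_1,\dots,P_nh_k]$ along a fixed free ultrafilter. The bounds \eqref{small} pass to the limit, and so does the Taylor estimate
\[
\|T_k(z+h)-T_k(z)-T_{k+1}(z)[h,\cdot\,]\|\le\sup_x\|d^{k+2}F(x)\|\,\|h\|^2.
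\]
Hence $T_k=d^k\widetilde F$.

\emph{Step 3. The extension takes its values in $Y$.} Let
\[
Z=\{z\in\ell_\infty:\widetilde F(z+c_0)\subset Y\}.
\]
Then $0\in Z$. Let $z\in Z$, $w\in B_{\ell_\infty}$ and $y\in c_0$. The mapping $G(v)=\widetilde F(z+y+v)$ sends $c_0$ into $Y$ and satisfies \eqref{small}. By Step 1, $(G(P_nw))$ converges in $Y$. By \eqref{wstar}, its limit is $\widetilde F(z+y+w)$. Thus $Z+B_{\ell_\infty}\subset Z$, and so $Z=\ell_\infty$.

The separable space $Y$ does not contain $\ell_\infty$. By Theorem \ref{dich}, applied on each ball, $\widetilde F\colon\ell_\infty\to Y$ maps weakly Cauchy sequences to convergent sequences. Every bounded sequence in $c_0$ has a weakly Cauchy subsequence. So $F$ is compact on all bounded sets, a contradiction.
\end{proof}

\end{document}
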